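\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ep}{\mathbb{E}_{\pi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of anomalous scaling for\\
Metropolis-Hastings chains with rough targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Vogrinc and Kendall showed that the classical scaling rules for random walk Metropolis (RWM) and the Metropolis adjusted Langevin algorithm (MALA) fail for product targets roughened by a fractional Brownian path of Hurst exponent $H$. For almost every path, the acceptance probability in dimension $n$ has a non-degenerate limit when the proposal variance is proportional to $n^{-1/H}$ for RWM and to $n^{-1/(2+H)}$ for MALA. We give a short, self-contained proof of both theorems. It replaces their high-order Gaussian moment expansions by one variance estimate and the monotonicity of the Gaussian kernel in its scale. The proof also removes a smallness assumption from the MALA theorem, corrects a factor of four in its limiting variance, and gives one exceptional null set for all step sizes.
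\end{abstract}

\section{Introduction}\label{sec:intro}

Anyone who runs a Metropolis-Hastings algorithm has to choose a step size, and the usual advice comes from the theory of optimal scaling. For a smooth target with $n$ independent and identically distributed coordinates, the proposal variance should be of order $n^{-1}$ for RWM \citep{RGG} and $n^{-1/3}$ for MALA \citep{RR}. The corresponding acceptance rates are $0.234$ and $0.574$. For RWM, the smoothness hypotheses were later weakened by \citet{DLMR} and \citet{ZBK}.

\citet{VK} proved that such hypotheses cannot be dropped. They perturbed a Normal log-density, or its second derivative, by a path of fractional Brownian motion (fBM), and found different scaling exponents for almost every path. We know of no other proof of their two theorems. The later treatments of scaling by \citet{VLZ} and \citet{DSZ} also exploit the symmetry of the acceptance ratio, but do not cover these targets. The former assumes more than three derivatives, and the main theorem of the latter needs the rescaled log acceptance ratio to converge pointwise.

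The difficulty lies in finding the almost sure decay rate of the second moment of the one-dimensional log acceptance ratio. To leading order this is an integral of squared increments of the path against the target density, and that density depends on the same path. Vogrinc and Kendall average the increments and the density together. To do so they extend the Isserlis formula to include exponential factors, and sort the resulting pairings by a graph colouring. They then bound high moments of three successive approximation errors. For MALA they also need exponential moments of the proposal density.

Our approach is to freeze the path before introducing the target. We show that almost every path has the required increment asymptotics against \emph{all} continuous, exponentially decaying weights at once, after which it does not matter that the weight depends on the path. This needs checking only for countably many deterministic weights. For each of these a variance bound gives convergence along a sparse sequence of step sizes, and the gaps fill themselves because $\exp(-h^2/(2\eps^2))$ increases with $\eps$. Every error term, including the effect of the MALA drift, is then bounded by H\"older continuity of the frozen path.

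The almost sure behaviour of small increments is a classical subject, going back to \citet{W} and \citet{AW}; see also \citet{MR}. The closest statement to ours is that of \citet{GN}, who integrate powers of fBM increments against a continuous random weight over compact intervals. The scheme of a variance bound followed by a subsequence comes from this literature, and interpolation by monotonicity is familiar from proofs of the strong law such as that of \citet{E}. Our contribution is to reduce both scaling theorems to a statement of this kind, in a form where averaging over the proposal supplies the monotonicity. We use no result from these papers or from \citet{VK}. Apart from elementary probability, the proof of the two theorems relies only on Kolmogorov's continuity criterion.

Section~\ref{sec:results} states the theorems. Section~\ref{sec:clt} reduces them to two moment conditions, Section~\ref{sec:fbm} establishes the two facts needed about fBM, and Section~\ref{sec:frozen} combines these into a criterion for a fixed path. Sections~\ref{sec:rwm} and~\ref{sec:mala} check the criterion for RWM and MALA, which completes the proof. Section~\ref{sec:discussion} gives a consequence for expected squared jump distance. An appendix, which the main proof does not use, recovers the abstract scaling theorem of \citet{VK} as well.

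\section{Main results}\label{sec:results}

Let $\pi=e^V$ be a probability density on $\R$, and let $\nu$ be the standard Normal density. From state $x$, with noise $z\sim\nu$ and step size $\eps>0$, the two algorithms propose
\[
y=x+\eps z\quad\text{(RWM)},\qquad\qquad
y=x+\eps z+\tfrac12\eps^2V'(x)\quad\text{(MALA)}.
\]
Writing $q_\eps(x,y)$ for the proposal density, the log acceptance ratio of this move is
\[
\rho_\eps(x,z)=\log\frac{\pi(y)\,q_\eps(y,x)}{\pi(x)\,q_\eps(x,y)}\,.
\]
Now run the algorithm in stationarity on the product target $\pi^{\otimes n}$, with proposal covariance $\eps_n^2I_n$. Its acceptance probability is
\[
\alpha_n=1\wedge\exp\Big(\sum_{i=1}^n\rho_{\eps_n}(X_i,Z_i)\Big),
\]
where the pairs $(X_i,Z_i)$ are independent with density $\pi(x)\nu(z)$. Both theorems assert that
\begin{equation}\label{eq:limit}
\alpha_n\ \xrightarrow{\ w\ }\ 1\wedge\exp\big(N(-\tfrac12\sigma^2,\sigma^2)\big)
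\qquad\text{as }n\to\infty.
\end{equation}

Fix $H\in(0,1)$ and let $B$ be two-sided fBM, the continuous centred Gaussian process with
\begin{equation}\label{eq:fbm}
\E[B_xB_y]=\tfrac12\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big),\qquad x,y\in\R.
\end{equation}
The symbols $\E$ and $\Var$ refer to the randomness of $B$. The symbol $\Ep$ refers to the state and the proposal, with $B$ held fixed. Constants $C$ may change from line to line.

\begin{thm}[RWM; \citealp{VK}]\label{thm:rwm}
For almost every path $B$, the function $\xi(x)=\nu(x)\exp(B_x)$ is integrable and the following holds for every $\ell>0$. RWM with marginal target $\pi=\xi/\int\xi$ and proposal variance $\eps_n^2=\ell^2n^{-1/H}$ satisfies \eqref{eq:limit} with
\[
\sigma^2=\ell^{2H}\,\frac{2^H\,\Gamma(H+\frac12)}{\sqrt\pi}\,.
\]
\end{thm}

For MALA the perturbation is damped at infinity by the function $\varphi_c(x)=1\wedge\big(c^{3/(2H)}|x|^{-3}\big)$, where $c>0$ and $\varphi_c(0)=1$.

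\begin{thm}[MALA; \citealp{VK}]\label{thm:mala}
For almost every path $B$, the following holds for all $c>0$ and $\ell>0$. The function
\[
\xi(x)=\nu(x)\exp\Big(x^2\int_0^1B_{xs}\,\varphi_c(xs)(1-s)\dd s\Big)
\]
is integrable. MALA with marginal target $\pi=\xi/\int\xi$ and proposal variance $\eps_n^2=\ell^2n^{-1/(2+H)}$ satisfies \eqref{eq:limit} with
\begin{equation}\label{eq:malavar}
\sigma^2=\ell^{4+2H}\,\frac{2^{H-1}\,\Gamma(H+\frac52)}{\sqrt\pi}\,
\frac{H}{(H+1)(H+2)(2H+1)}\int_\R\varphi_c(x)^2\pi(x)\dd x\ >\ 0.
\end{equation}
\end{thm}

The original statements fix $\ell$ before discarding a null set, and take $c$ sufficiently small.

\begin{rem}\label{rem:constant}
The arXiv text of \citet{VK}, which is the version we follow, has $2^{1+H}$ where \eqref{eq:malavar} has $2^{H-1}$. The cause is the factor $\frac12$ in front of the integral in \eqref{eq:malarho} below. It appears in their Taylor expansion but is missing from their definition of the leading term $M_n$. As a check, setting $H=1$ in the numerical factor of \eqref{eq:malavar} gives $5/48$, the coefficient of $\Ep[(V''')^2]$ in the smooth theory of \citet{RR}. The correction affects neither the scaling exponent nor the optimal acceptance rate.
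\end{rem}

\section{Generalities on log acceptance ratios}\label{sec:clt}

Symmetry forces the mean of a small log acceptance ratio to be close to minus half its variance; see \citet{BPRSS} and \citet[Section~3]{VK}. The lemma below is a special case of the central limit theorem in the latter paper. Assuming a third moment, as \citet{DSZ} also do, allows a proof in a few lines. We obtain the symmetry from the acceptance function of \citet{Ba}.

\begin{lem}\label{lem:clt}
For each $n$ let $(X,Y)$ have density $f_n(x,y)=\pi(x)q_n(x,y)$, where $q_n$ is a proposal density, and put $\rho_n=\log\big(f_n(Y,X)/f_n(X,Y)\big)$. Suppose that
\[
n\,\Ep[\rho_n^2]\to\sigma^2\qquad\text{and}\qquad n\,\Ep|\rho_n|^3\to0 .
\]
Then the sum of $n$ independent copies of $\rho_n$ converges weakly to $N(-\frac12\sigma^2,\sigma^2)$. In particular \eqref{eq:limit} holds.
\end{lem}

\begin{proof}
For large $n$ the variable $\rho_n$ is integrable, so $(X,Y)$ lies almost surely in the symmetric set where $f_n(x,y)f_n(y,x)>0$. On that set
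\[
\big(1+\tanh(\rho_n/2)\big)f_n(x,y)=\frac{2f_n(x,y)f_n(y,x)}{f_n(x,y)+f_n(y,x)}
\]
is symmetric in $(x,y)$, while $\rho_n$ is antisymmetric. Hence $\Ep[\rho_n(1+\tanh(\rho_n/2))]=0$. Since $|\tanh v-v|\le v^2$, it follows that
\[
\big|\Ep[\rho_n]+\tfrac12\Ep[\rho_n^2]\big|\le\tfrac14\Ep|\rho_n|^3=o(1/n).
\]
For each real $u$, Taylor's theorem now gives
\[
\Ep[e^{iu\rho_n}]=1+iu\,\Ep[\rho_n]-\tfrac12u^2\,\Ep[\rho_n^2]+o(1/n)
=1-\frac{(iu+u^2)\sigma^2}{2n}+o(1/n).
\]
The $n$th power converges to the characteristic function of $N(-\frac12\sigma^2,\sigma^2)$. Finally, \eqref{eq:limit} follows by continuity of $1\wedge\exp$.
\end{proof}

\section{A variation on Wschebor's theorem}\label{sec:fbm}

We need two properties of a typical path. The first is the usual H\"older continuity, with control of the constant at infinity. Throughout we set $\gamma=3H/4$.

\begin{lem}\label{lem:holder}
For almost every path $B$ there is a constant $C$ such that
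\[
|B_y-B_x|\le C\,(1+|x|+|y|)^{1-\gamma}\,|y-x|^\gamma\qquad\text{for all }x,y\in\R.
\]
In particular $|B_x|\le C(1+|x|)$.
\end{lem}

\begin{proof}
Let $A_j$ be the $\gamma$-H\"older seminorm of $B$ on $[-2^j,2^j]$. Kolmogorov's criterion \citep[Theorem~I.2.1]{RY} turns the identity $\E|B_y-B_x|^p=C_p|y-x|^{pH}$ into $\E[A_0^p]<\infty$ whenever $\gamma<H-1/p$. By self-similarity $A_j$ has the law of $2^{j(H-\gamma)}A_0$, so
\[
\E\sum_{j\ge0}2^{-j(1-\gamma)}A_j=\E[A_0]\sum_{j\ge0}2^{-j(1-H)}<\infty.
\]
Thus almost surely $A_j\le C2^{j(1-\gamma)}$ for all $j$. Apply this with the least $j$ such that $2^j\ge1+|x|+|y|$.
\end{proof}

The second property is a law of large numbers for squared increments. To treat both algorithms together, fix an integer $k\ge0$ and a finite signed measure $\mu$ on $[0,1]$ of total mass zero. Put
\[
D(x,h)=h^k\int B_{x+th}\,\mu(\mathrm{d}t),\qquad\beta=k+H.
\]
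Because $\mu$ has mass zero, only the last term of \eqref{eq:fbm} contributes to the covariance of $D$. For $h\neq0$ this gives
\begin{equation}\label{eq:cov}
\E[D(x,h)D(y,h)]=|h|^{2\beta}\,r\Big(\frac{x-y}{h}\Big),\qquad
r(u)=-\frac12\iint|u+t-s|^{2H}\mu(\mathrm{d}s)\,\mu(\mathrm{d}t).
\end{equation}
Define
\begin{equation}\label{eq:kappa}
\kappa=r(0)\int_\R|z|^{2\beta}\nu(z)\dd z=r(0)\,\frac{2^\beta\,\Gamma(\beta+\frac12)}{\sqrt\pi}\,.
\end{equation}

\begin{prop}\label{prop:lln}
Almost every path $B$ has the following property. For every continuous function $w$ such that $e^{|x|}w(x)$ is bounded,
\begin{equation}\label{eq:lln}
T_w(\eps):=\eps^{-2\beta}\iint D(x,\eps z)^2\,w(x)\,\nu(z)\dd x\dd z\ \longrightarrow\ \kappa\int w(x)\dd x
\qquad\text{as }\eps\downarrow0.
\end{equation}
\end{prop}

\begin{proof}
We first prove that \eqref{eq:lln} holds almost surely for each of the countably many deterministic weights
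\begin{equation}\label{eq:weights}
w(x)=e^{-|x|}\,\mathbf 1_{\{x\le a\}},\qquad a\in\mathbb Q\cup\{\infty\}.
\end{equation}
Write $S(h)=\int D(x,h)^2w(x)\dd x$, so that $T_w(\eps)=\eps^{-2\beta}\int S(\eps z)\nu(z)\dd z$. By \eqref{eq:cov} and \eqref{eq:kappa}, $\E[T_w(\eps)]=\kappa\int w$ for every $\eps$.

\emph{The variance.} For $|u|\ge2$, expand $|u+t-s|^{2H}$ to first order in $t-s$. The constant and linear terms integrate to zero against $\mu\otimes\mu$, and the remainder gives $|r(u)|\le C|u|^{2H-2}$. As $r$ is bounded on $[-2,2]$, we have the cruder bound $r(u)^2\le C|u|^{H-1}$ for all $u\ne0$. Centred jointly Gaussian variables satisfy $\Cov(G^2,G'^2)=2\Cov(G,G')^2$, so
\[
\Var S(h)=2|h|^{4\beta}\iint r\Big(\frac{x-y}h\Big)^2w(x)w(y)\dd x\dd y
\le C|h|^{4\beta+1-H}\iint\frac{e^{-|x|-|y|}}{|x-y|^{1-H}}\dd x\dd y.
\]
The last integral is finite. Jensen's inequality in $z$ then yields
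\[
\Var T_w(\eps)\le\eps^{-4\beta}\int\Var S(\eps z)\,\nu(z)\dd z\le C\eps^{1-H}.
\]
These variances are summable along $s_j=j^{-2/(1-H)}$. Hence $T_w(s_j)\to\kappa\int w$ almost surely.

\emph{The gaps.} Substituting $h=\eps z$ gives
\[
\eps^{2\beta+1}\,T_w(\eps)=\int S(h)\,\nu(h/\eps)\dd h,
\]
which is non-decreasing in $\eps$ because $S\ge0$. For $s_{j+1}\le\eps\le s_j$ we therefore have
\[
(s_{j+1}/s_j)^{2\beta+1}\,T_w(s_{j+1})\ \le\ T_w(\eps)\ \le\ (s_j/s_{j+1})^{2\beta+1}\,T_w(s_j).
\]
Since $s_{j+1}/s_j\to1$, this proves \eqref{eq:lln} for the weights \eqref{eq:weights}.

\emph{General weights.} Fix a path for which \eqref{eq:lln} holds for all the weights \eqref{eq:weights}. This says that the measures
\[
\Big(\eps^{-2\beta}\int D(x,\eps z)^2\nu(z)\dd z\Big)\,e^{-|x|}\dd x
\]
have total masses, and distribution functions at rational points, converging to those of $\kappa e^{-|x|}\dd x$. The measures therefore converge weakly. Testing them against the bounded continuous function $e^{|x|}w(x)$ gives \eqref{eq:lln}.
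\end{proof}

\section{Anomalous scaling in a frozen environment}\label{sec:frozen}

Given $k$ and $\mu$, call a path \emph{typical} if it satisfies the conclusions of Lemma~\ref{lem:holder} and Proposition~\ref{prop:lln}. Almost every path is typical. From now on a typical path is fixed, and constants may depend on it and on the target.

We write $\OO(\eps^a)$ for any function bounded in absolute value by $C\eps^a(1+|x|+|z|)^p$, for some $C$ and $p$ and for all $x,z\in\R$ and $0<\eps\le1$. If $\pi(x)\le Ce^{-|x|}$, then the $L^2$ and $L^3$ norms of such a function under $\Ep$ are at most $C\eps^a$.

\begin{prop}\label{prop:criterion}
Suppose that $\pi$ is continuous with $\pi(x)\le Ce^{-|x|}$, and that
\begin{equation}\label{eq:expansion}
\rho_\eps(x,z)=g(x)\,D(x,\eps z)+\OO(\eps^b)
\end{equation}
for some bounded continuous $g$ and some $b>\beta$. Put $\theta=(\kappa\int g^2\pi)^{1/2}$. Then
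\begin{equation}\label{eq:moments}
\eps^{-2\beta}\,\Ep[\rho_\eps^2]\to\theta^2\qquad\text{and}\qquad
\eps^{-2\beta}\,\Ep|\rho_\eps|^3\to0\qquad\text{as }\eps\downarrow0.
\end{equation}
Consequently, if $n^{1/(2\beta)}\eps_n\to\ell\in(0,\infty)$, then \eqref{eq:limit} holds with $\sigma^2=\ell^{2\beta}\theta^2$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lln} with $w=g^2\pi$, the first term of \eqref{eq:expansion} has $L^2$ norm $(\theta+o(1))\eps^\beta$. The second has $L^2$ norm $o(\eps^\beta)$. The triangle inequality gives the first limit.

By Lemma~\ref{lem:holder},
\[
D(x,\eps z)=(\eps z)^k\int(B_{x+t\eps z}-B_x)\,\mu(\mathrm{d}t)=\OO(\eps^{k+\gamma}).
\]
Hence $\rho_\eps=\OO(\eps^{k+\gamma})$, and the second limit follows because $3(k+\gamma)=3k+\frac94H>2\beta$. Finally $n\eps_n^{2\beta}\to\ell^{2\beta}$, so Lemma~\ref{lem:clt} applies.
\end{proof}

\section{Application to random walk Metropolis}\label{sec:rwm}

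\begin{proof}[Proof of Theorem~\ref{thm:rwm}]
Take $k=0$ and $\mu=\delta_1-\delta_0$, so that $D(x,h)=B_{x+h}-B_x$, $\beta=H$ and $r(0)=1$. A typical path satisfies $|B_x|\le C(1+|x|)$, so $\xi$ is integrable and $\pi(x)\le Ce^{-|x|}$. The proposal is symmetric, and therefore
\[
\rho_\eps(x,z)=B_{x+\eps z}-B_x-\eps xz-\tfrac12\eps^2z^2=D(x,\eps z)+\OO(\eps).
\]
Proposition~\ref{prop:criterion} applies with $g=1$ and $b=1$. It gives $\sigma^2=\ell^{2H}\kappa$, which by \eqref{eq:kappa} is the stated value.
\end{proof}

\section{Application to the Metropolis adjusted Langevin algorithm}\label{sec:mala}

\begin{proof}[Proof of Theorem~\ref{thm:mala}]
Take $k=2$ and $\mu(\mathrm{d}t)=\frac12(1-2t)\dd t$, so that $\beta=2+H$. Fix a typical path and any $c>0$. The function $\varphi=\varphi_c$ is bounded and Lipschitz. Since $B$ grows at most linearly, $\varphi B$ is bounded and integrable.

\emph{The target.} We have
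\[
\log\frac{\xi(x)}{\nu(x)}=\int_0^x(x-u)\,\varphi(u)B_u\dd u,
\]
which is at most $C|x|$ in absolute value. So $\xi$ is integrable and $\pi(x)\le Ce^{-|x|}$. Moreover $V''=-1+\varphi B$ is bounded and continuous, and so $V'$ is Lipschitz.

\emph{The expansion.} Put $h=y-x=\eps z+\frac12\eps^2V'(x)=\eps z+\OO(\eps^2)$. Expanding the squares in the Gaussian proposal densities gives
\begin{align}
\rho_\eps&=V(y)-V(x)-\frac h2\big(V'(x)+V'(y)\big)-\frac{\eps^2}8\big(V'(y)^2-V'(x)^2\big)\notag\\
&=\frac{h^2}2\int_0^1(1-2t)\,V''(x+th)\dd t+\OO(\eps^3).\label{eq:malarho}
\end{align}
Here an integration by parts identifies the integral term with the first three terms, and the fourth term is $\OO(\eps^3)$ because $V'$ is Lipschitz.

Let $a=\min(1,2\gamma)$, so that $a>H$. Uniformly in $t\in[0,1]$ we have $\varphi(x+th)=\varphi(x)+\OO(\eps)$ and, by Lemma~\ref{lem:holder}, $B_{x+th}=B_{x+t\eps z}+\OO(\eps^{2\gamma})$. Hence
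\[
V''(x+th)=-1+\varphi(x)B_{x+t\eps z}+\OO(\eps^a).
\]
Substitute this and $h^2=\eps^2z^2+\OO(\eps^3)$ into \eqref{eq:malarho}. The constant $-1$ integrates to zero, leaving
\[
\rho_\eps(x,z)=\varphi(x)\,D(x,\eps z)+\OO(\eps^{2+a}).
\]
Proposition~\ref{prop:criterion} applies with $g=\varphi$ and $b=2+a$, and gives $\sigma^2=\ell^{4+2H}\kappa\int\varphi^2\pi$.

\emph{The constant.} Since $\int_0^{1-u}(1-2s)(1-2s-2u)\dd s=\frac13-u+\frac23u^3$, the substitution $u=|t-s|$ in \eqref{eq:cov} yields
\[
r(0)=-\frac14\int_0^1u^{2H}\Big(\frac13-u+\frac23u^3\Big)\dd u=\frac{H}{8(H+1)(H+2)(2H+1)}\,.
\]
Together with \eqref{eq:kappa} this gives \eqref{eq:malavar}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Expected squared jump distance}

The efficiency of a step size is commonly measured by $\mathrm{ESJD}_n=\Ep[(Y_1-X_1)^2\alpha_n]$, where $Y_1$ is the first coordinate of the proposal. For steps of larger order than $n^{-1/(2\beta)}$, \citet[Section~8.1]{VK} prove that $n^{1/\beta}\,\mathrm{ESJD}_n\to0$ in probability with respect to $B$. They explain that their Borel-Cantelli argument cannot give almost sure convergence for arbitrary sequences of steps. Since \eqref{eq:moments} holds as $\eps\downarrow0$ continuously, that obstacle does not arise here.

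\begin{cor}\label{cor:esjd}
In the setting of either theorem, fix a typical path and let $\beta$ and $\theta>0$ be as in its proof. Let $\eps_n\to0$ be any positive sequence such that $\ell_n=n^{1/(2\beta)}\eps_n\to\ell\in[0,\infty]$. Then, with $\Phi$ the standard Normal distribution function,
\[
n^{1/\beta}\,\mathrm{ESJD}_n\ \longrightarrow\
\begin{cases}
2\ell^2\,\Phi(-\ell^\beta\theta/2)&\text{if }0<\ell<\infty,\\
0&\text{if }\ell\in\{0,\infty\}.
\end{cases}
\]
\end{cor}

\begin{proof}
We use the standard bound by the Hellinger affinity. From $\Ep[e^{\rho_\eps}]=1$, the inequality $(e^v-1)^2\ge v^2-|v|^3$ and \eqref{eq:moments}, we get for small $\eps$
\[
1-\Ep[e^{\rho_\eps/2}]=\tfrac12\Ep\big[(e^{\rho_\eps/2}-1)^2\big]\ge\tfrac1{10}\theta^2\eps^{2\beta}.
\]
Now $\alpha_n\le\prod_i\exp(\frac12\rho_{\eps_n}(X_i,Z_i))$. Independence, with the Cauchy-Schwarz inequality in the first coordinate, gives for large $n$
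\[
n^{1/\beta}\,\mathrm{ESJD}_n\le n^{1/\beta}\,\Ep[(Y_1-X_1)^4]^{1/2}\,\Ep[e^{\rho_{\eps_n}/2}]^{\,n-1}
\le C\ell_n^2\exp\big(-\tfrac1{20}\theta^2\ell_n^{2\beta}\big).
\]
This settles the cases $\ell\in\{0,\infty\}$.

Suppose $0<\ell<\infty$. We have $(Y_1-X_1)^2/\eps_n^2\to Z_1^2$ and $\rho_{\eps_n}(X_1,Z_1)\to0$ in $L^2$. As $1\wedge\exp$ is bounded and Lipschitz, we may delete the first summand from $\alpha_n$ without changing the limit, and what remains is independent of $Z_1$. By Proposition~\ref{prop:criterion} the limit is $\ell^2$ times the mean of the right-hand side of \eqref{eq:limit}. That mean is $2\Phi(-\sigma/2)$, with $\sigma=\ell^\beta\theta$.
\end{proof}

\subsection{Further questions}

Once the path is typical, the rest of the argument is deterministic. In particular, for RWM any function $B$ with $B_0=0$ that satisfies the H\"older bound of Lemma~\ref{lem:holder}, and \eqref{eq:lln} with some $\kappa>0$, scales anomalously. This gives one sufficient condition in answer to the question of \citet[Section~8.2]{VK} about which analytic properties of a target cause the phenomenon. Our argument concerns a single step in stationarity. It does not address their questions about diffusion limits or chains started out of equilibrium.

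\appendix
\section{The abstract scaling theorem}\label{sec:appendix}

\citet[Section~5]{VK} derive their two theorems from an abstract one, valid under their ``Anomalous Scaling Framework''. We have not needed it, but it too has a short proof if one tests against deterministic weights first. The framework offers no monotonicity in the step size, so we use Gaussian hypercontractivity instead \citep[Theorem~5.10]{J}. This states that if $F$ is an $L^2$ limit of polynomials of degree at most $4$ in a Gaussian family, then
\begin{equation}\label{eq:hyper}
\E|F|^s\le C_s\,\E[F^2]^{s/2}\qquad\text{for every }s\ge2,
\end{equation}
where $C_s$ depends only on $s$.

Let $\nu_1,\nu_2$ be probability densities on $\R$ with all moments finite. Let $\lambda$ be the law on $\R^2$ with density $\nu_1(x)\nu_2(z)$, and write $\|\cdot\|_p$ for the norm of $L^p(\lambda)$. Fix $\beta,\eta,\ell>0$ and an integer $m>3+144\beta/\min(24\eta,1)$, and set $\eps_n=\ell n^{-1/(2\beta)}$. Consider a target $\pi$ and proposal densities $q_n$ that depend on a random environment. All random functions are taken to be jointly measurable, and we assume the following.
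\begin{itemize}
\item[(A)] $\pi\propto e^K\nu_1$, where $K$ is a centred Gaussian process with $\int\exp\big(2m^2\,\E[K(x)^2]\big)\nu_1(x)\dd x<\infty$.
\item[(B)] $\eps_nq_n(x,x+\eps_nz)=L_n(x,z)\nu_2(z)$, where $\E\|L_n-1\|_{4m}^{4m}\le C\eps_n^{4m\eta}$.
\item[(C)] The log acceptance ratio $\rho_n$ of the move from $x$ to $x+\eps_nz$ equals $\eps_n^\beta(G_n+R_n)(x,z)$. Here $\E\|R_n\|_{8m}^{8m}\le C\eps_n^{8m\eta}$, and $G_n$ is a centred Gaussian process whose variance $v(x,z)$ is independent of $n$ and polynomially bounded.
\item[(D)] The covariance function $r_n$ of $G_n$ satisfies $|r_n|\le\eps_n^\eta P$, for a fixed polynomial $P$ on $\R^4$, outside a set of $\lambda\otimes\lambda$-measure at most $C\eps_n^{1/2}$.
\end{itemize}
Up to notation these are the hypotheses of \citet{VK}, with two omitted: the joint Gaussianity of $K$ and $G_n$, and the bound on the covariance between them.

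\begin{thm}
Under {\rm(A)--(D)}, for almost every environment, \eqref{eq:limit} holds with
\[
\sigma^2=\ell^{2\beta}\iint v(x,z)\,\pi(x)\,\nu_2(z)\dd x\dd z.
\]
\end{thm}

\begin{proof}
If two standard Normal variables are jointly Gaussian with correlation $t$, then their squares have covariance $2t^2$ and their fourth powers have covariance $72t^2+24t^4\le96t^2$. So for $p\in\{2,4\}$ and bounded deterministic $f$,
\[
\Var\int fG_n^p\dd\lambda\le C\iint\big(1+v(u)v(u')\big)\,r_n(u,u')^2\,\lambda(\mathrm{d}u)\,\lambda(\mathrm{d}u')
\le C\big(\eps_n^{2\eta}+\eps_n^{1/4}\big).
\]
On the exceptional set of (D) we used $r_n(u,u')^2\le v(u)v(u')$ and the Cauchy-Schwarz inequality. By \eqref{eq:hyper}, the $s$th central moments of these integrals are summable in $n$ when $s$ is large. Hence $\int fG_n^p\dd\lambda$ converges almost surely to its mean, which does not depend on $n$.

Take first $p=4$ with $f=1$, and then $p=2$ with $f$ in a countable set of bounded functions dense in $L^2(\lambda)$. We find that almost surely $\sup_n\|G_n\|_4<\infty$ and $G_n^2\to v$ weakly in $L^2(\lambda)$.

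By (A), $e^K\in L^{2m}(\lambda)$ almost surely. The bounds in (B) and (C) are summable because $m>6\beta/\eta$. So almost surely $\|R_n\|_4\to0$ and, by H\"older's inequality and $m\ge4$, $\|e^KL_n-e^K\|_4\to0$.

Fix an environment with all these properties, and put $U_n=G_n+R_n$. Then $\|U_n^2-G_n^2\|_2\to0$, and therefore
\[
\int U_n^2\,e^KL_n\dd\lambda\to\int v\,e^K\dd\lambda,\qquad
\int|U_n|^3e^KL_n\dd\lambda\le\|U_n\|_4^3\,\|e^KL_n\|_4=O(1).
\]
After division by $\int e^K\nu_1$, these say that $n\,\Ep[\rho_n^2]\to\sigma^2$ and $\Ep|\rho_n|^3=O(n^{-3/2})$. Lemma~\ref{lem:clt} completes the proof.
\end{proof}

\end{document}
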